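\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{url, hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\def\pa{PA}
\def\Z{\mathbb{Z}}
\def\ds{\displaystyle}
\newcommand{\parag}[1]{\medbreak\par\noindent{\bfseries\itshape #1}}

\title{An Elementary Route to the Area Asymptotics of 3-Sided Prudent Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beaton, Flajolet and Guttmann proved that the number of 3-sided prudent polygons of area~$n$ grows like $2^nn^{\log_23}$ times a non-constant periodic function of $\log_2n$. We give a short proof of their theorem, with the same Fourier coefficients and the same error term. Polygons of a given width have a generating function that is a finite product. It follows that the full generating function is close to a single infinite product, which is inverted by partial fractions. The proof stays inside the disc of convergence and requires no $q$-hypergeometric transformation, Mellin inversion or singularity analysis. As a complement, the same product formula and Ramanujan's bilateral sum give the complete asymptotic expansion.
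\end{abstract}

\maketitle

\section{\bf Introduction}

Self-avoiding walks and polygons on the square lattice have resisted exact enumeration, and much work has gone into finding large subclasses that can be counted. Among these are the \emph{prudent} walks, which were introduced by Pr\'ea. Their 2-sided and 3-sided varieties were enumerated by Duchi~\cite{Duchi05} and Bousquet-M\'elou~\cite{Bousquet10}. Schwerdtfeger~\cite{Schwerdtfeger10} counted the associated polygons by perimeter. All these counting sequences behave like $C\mu^nn^\beta$, with $C$ constant and $\beta$ rational.

Counting by \emph{area} leads to a different law. Beaton, Flajolet and Guttmann~\cite{BeFlGu11}, following the announcement~\cite{BeFlGu10}, showed that the number $\pa_n$ of 3-sided prudent polygons of area~$n$ satisfies
\begin{equation}\label{intro}
\pa_n=C(\log_2n)\,2^nn^g+O\left(2^nn^{g-1}\log n\right),\qquad g=\log_23,
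\end{equation}
where $C$ is an explicit function of period~1 that stays within about $10^{-9}$ of its mean.

Theirs is the only proof of~\eqref{intro} known to us. It starts from an alternating series for the generating function $\pa(q)$, which converges for $|q|<\sqrt2-1$, well short of the singularity $q=\frac12$. This series is resummed and turned into a double sum by a Mittag-Leffler expansion. Each inner sum is evaluated by Mellin inversion, and the results are reassembled with $q$-series identities. The formula obtained is continued to a complex sector, where singularity analysis applies.

We avoid these steps by starting from a series with positive terms,
\[
\sum_{r\ge0}\left(\frac q{1-q}\right)^{r+1}\prod_{j=1}^r\left(1+\frac{q^j}{1-q-q^2-\cdots-q^{j+1}}\right),
\]
which converges in the whole disc $|q|<\frac12$. The exponent can be read off from it. At $q=\frac12$ every factor of the product equals~3. At distance $t$ from $\frac12$, about $\log_2(1/t)$ factors are close to~3 and the rest are close to~1, so the product has order $t^{-g}$. The geometric sum contributes a further factor $1/t$, and a singularity of order $t^{-g-1}$ corresponds to coefficients of order $2^nn^g$. Our proof makes this description precise.

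\parag{Plan and results of the paper.}
Section~\ref{prud-sec} derives the series above from the definition of the polygons (Theorem~\ref{thm-gf}). The decomposition used is that of~\cite{Schwerdtfeger10,BeFlGu11}; we reprove it and then read it one unit of width at a time. Section~\ref{asy-sec} proves the precise form of~\eqref{intro}, namely Theorem~\ref{thm-main}, which is Theorem~2 of~\cite{BeFlGu11}. The proof occupies Subsections~\ref{prod-sub}--\ref{coef-sub} and uses only textbook analysis. Subsection~\ref{full-sub}, which that proof does not need, recovers the complete expansion of~\cite[Theorem~3]{BeFlGu11}. Section~\ref{conclu-sec} comments on the method and its sources.

\section{\bf Prudent walks and polygons}\label{prud-sec}

\subsection{Main definitions.}
Walks start at the origin of $\Z^2$ and take unit steps north, east, south or west. The \emph{box} of a walk is the smallest rectangle with sides parallel to the axes that contains it.

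\begin{definition}
A walk is \emph{prudent} if none of its steps points towards a vertex visited earlier. A prudent walk is \emph{3-sided} if, when it is traced continuously, its moving end always lies on the north, east or west side of the current box. A \emph{3-sided prudent polygon} is such a walk that has more than one step and ends at a neighbour of the origin. Its \emph{area} is the area enclosed by the walk and the edge joining its two ends.
\end{definition}

Continuous tracing forbids a step across the bottom of a box of width one and positive height, in agreement with the convention of~\cite{BeFlGu11,Bousquet10,Schwerdtfeger10}. From now on all walks and polygons are 3-sided and prudent. We write $\pa_n$ for the number of polygons of area~$n$, and $\pa(q)=\sum_n\pa_nq^n$.

We shall use two observations.
\begin{itemize}
\item[$(\mathbf R_1)$] \emph{A horizontal step that enters a previously visited vertical line runs along the north side of the box, and it is not followed by a south step.} Indeed, its midpoint is on neither the east nor the west side. The earlier visit to the line is therefore lower down, and a south step would point towards it.
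\item[$(\mathbf R_2)$] \emph{A walk ending at $(0,h)$ is straight if $h<0$, and has maximum height $h$ if $h>0$.} To see this, apply $(\mathbf R_1)$ to the last horizontal step, if there is one.
\end{itemize}

\subsection{Enumeration of 3-sided polygons by area.}
Let $\mathcal H$ be the set of walks that stay in $x\ge0$ and end at a point $(0,h)$ with $h\ge1$. Adding one west step and $h$ south steps turns such a walk into a polygon ending at $(-1,0)$. Let $\mathcal W$ be the set of these polygons, and $W(q)$ its area generating function.

\begin{lemma}\label{lem-dec}
The polygons of $\mathcal W$ are in bijection with the non-empty sequences of the following operations, applied to the empty figure. Here $r$ denotes the current width, initially~$0$.
\begin{itemize}
\item[(a)] Place on top a left-justified row of cells whose length lies in $\{1,\dots,r\}$.
\item[(b)] Place on top a left-justified row of length $r+1$. Then attach to its right zero or more columns of arbitrary positive heights, with their tops level with the top of that row.
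\end{itemize}
The figure obtained is the interior of the polygon.
\end{lemma}

\begin{proof}
Cut a walk of $\mathcal H$ at its first arrival at each of the heights $1,\dots,h$. Consider the piece that starts at the first vertex $(a,y)$ of height~$y$, where $0\le y<h$. If $y\ge1$, let $x=0,\dots,r-1$ be the vertical lines visited so far; each of them has been visited below height~$y$. If $y=0$, put $r=0$.

While $x<r$, prudence forbids a south step, so the piece begins with a horizontal run, possibly empty. If it steps north at an abscissa $b\in\{0,\dots,r-1\}$, the piece ends there. This is operation~(a), with a row extending from $x=-1$ to $x=b$.

Otherwise the piece reaches $(r,y)$. It then contains no west step: by $(\mathbf R_1)$ the first one would be taken at height~$y$, and so would point towards $(a,y)$. The piece is thus determined by the heights $y_1,\dots,y_m\le y$ of its east steps beyond $x=r$, where $m\ge0$. This is operation~(b), with columns of heights $y+1-y_1,\dots,y+1-y_m$.

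By $(\mathbf R_2)$ the last piece does not rise above height~$h$, and the same argument shows that it runs straight west to $(0,h)$. Conversely, every piece described above is prudent and keeps to the north or east side of the box, so every sequence of operations occurs.
\end{proof}

Set
\begin{equation}\label{notation}
p=\frac q{1-q},\qquad D_j=1-q-\cdots-q^j=\frac{1-2q+q^{j+1}}{1-q},\qquad a_j=\frac{q^j}{D_{j+1}},\qquad P_r=\prod_{j=1}^r(1+a_j).
\end{equation}
Thus $p$ counts single columns, $1/D_j$ counts sequences of rows of length at most~$j$, and $P_0=1$.

\begin{theorem}\label{thm-gf}
For $|q|<\frac12$,
\begin{equation}\label{gf}
\pa(q)=\frac{2q}{1-q}+\frac{2q}{1-2q}+2W(q),\qquad W(q)=\sum_{r\ge0}p^{r+1}P_r.
\end{equation}
\end{theorem}

\begin{proof}
We sort the polygons by endpoint. By $(\mathbf R_2)$, none ends at $(0,-1)$.

A polygon ending at $(0,1)$ has maximum height~1, so by $(\mathbf R_1)$ it re-enters the axis $x=0$ only at its last step. Up to reflection in that axis, it is a walk of $\mathcal H$ with $h=1$ and more than one step. By the proof of Lemma~\ref{lem-dec}, it encloses an arbitrary non-empty sequence of columns. These polygons contribute $2p/(1-p)=2q/(1-2q)$.

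In a polygon ending at $(-1,0)$, the last horizontal step arrives at some point $(-1,h)$. We have $h\ne0$, since otherwise the step would point towards the origin or be the whole walk. This is the first visit to the line $x=-1$, for otherwise $(\mathbf R_1)$ would give $h>0$ and forbid the descent to $(-1,0)$. Hence the preceding walk stays in $x\ge0$ and ends at $(0,h)$. If $h<0$, the polygon is a single column by $(\mathbf R_2)$. If $h>0$, it belongs to~$\mathcal W$. Together with their mirror images, which end at $(1,0)$, these polygons contribute $2p+2W$.

To compute $W$, perform the operations of Lemma~\ref{lem-dec} one row or column at a time. The first row is a single cell, of weight~$q$. Just after the width has become~$j$, it can pass to $j+1$ in two ways. Either a column is attached at once, with weight~$p$, or some rows of type~(a) are followed by a row of length $j+1$, with weight $q^{j+1}/D_j$. Once the final width is reached, only rows of type~(a) can follow. The polygons of width $r+1$ are therefore counted by
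\[
\frac q{D_{r+1}}\prod_{j=1}^r\left(p+\frac{q^{j+1}}{D_j}\right).
\]
This equals $p^{r+1}P_r$, because $pD_j+q^{j+1}=p(D_{j+1}+q^j)$ and $q/D_1=p$.

Finally, for $|q|<\frac12$ we have $|p|<1$ and $|D_j|\ge1-2|q|$. So the $P_r$ are bounded and the series converges, locally uniformly in~$q$.
\end{proof}

\begin{rmk*}
Formula~\eqref{gf} gives $\pa(q)=6q+10q^2+20q^3+42q^4+92q^5+\cdots$, as in~\cite{BeFlGu11}. With $t=1-2q$ and $\sigma=1-q+q^2$, we have
\begin{equation}\label{ratio}
1+a_j=\frac{t+\sigma q^j}{t+q^{j+2}}.
\end{equation}
Hence $W(q,u)=\sum_r(pu)^{r+1}P_r$ satisfies $t(1-pu)W(q,u)=q(1-q)u-(q-p\sigma u)W(q,qu)$. This is the functional equation of~\cite{BeFlGu11}, whose iteration gives the alternating series used there.
\end{rmk*}

\section{\bf Asymptotics}\label{asy-sec}

Throughout this section,
\[
g=\log_23,\qquad \chi=\frac{2\pi}{\log2},\qquad g_k=g+ik\chi\quad(k\in\Z).
\]

\begin{theorem}[Beaton, Flajolet and Guttmann]\label{thm-main}
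As $n\to\infty$,
\[
\pa_n=\left[\kappa_0+\kappa(\log_2n)\right]2^nn^g+O\left(2^nn^{g-1}\log n\right),
\]
where
\[
\kappa_0=\frac\pi{9\log2\,\sin(\pi g)\,\Gamma(g+1)}\prod_{j\ge0}\frac{(1-\frac132^{-j})(1-\frac322^{-j})}{(1-\frac122^{-j})^2}\doteq0.10838
\]
and $\kappa$ is the smooth function of period~$1$ and mean zero given by
\[
\kappa(u)=\sum_{k\ne0}\kappa_ke^{2ik\pi u},\qquad
\kappa_k=\kappa_0\,\frac{\sin(\pi g)}{\sin(\pi g_k)}\,\frac{\Gamma(1+g)}{\Gamma(1+g_k)}.
\]
\end{theorem}

We work with the variables
\[
q=\tfrac12e^{-s},\qquad z=2q=e^{-s},\qquad t=1-z,
\]
so that $|q|<\frac12$ corresponds to $\Re s>0$. In this half-plane, define
\begin{equation}\label{defF}
F(s)=\frac1s\,\prod_{j\ge3}\frac{3+2^js}{1+2^js}\ \prod_{j\le2}\frac{1+2^js/3}{1+2^js},
\end{equation}
where the second product runs over all integers $j\le2$. The proof has three steps: we show that $\pa(q)$ is close to $F(s)$, expand $F$ in partial fractions, and insert the result in Cauchy's formula. We shall often use the inequality
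\begin{equation}\label{half}
|1+w|\ge\max(1,|w|)\qquad(\Re w\ge0).
\end{equation}

\subsection{Reduction to an infinite product}\label{prod-sub}

\begin{prop}\label{prop-approx}
Uniformly in the rectangle $0<\Re s\le1$, $|\Im s|\le\pi$,
\[
\pa(\tfrac12e^{-s})=F(s)+O\left(|s|^{-g}\log\frac8{|s|}\right).
\]
\end{prop}

\begin{proof}
All implied constants are absolute. In the rectangle we have $|s|<4$, $|z|<1$, $|1-z^j|\le j|s|$, $t=s+O(|s|^2)$ and $|t|\asymp|s|$. Put
\[
N=\lceil\log_2(4/|s|)\rceil\ge1,\qquad \mu_j=\min(1,2^{N-j}).
\]
Then $|s|\asymp2^{-N}$ and $|s|^{-g}\asymp3^N$, so we must show that the error is $O(N3^N)$.

\smallskip
\emph{Size of the factors.} By~\eqref{notation}, $a_j$ has the form below, and we compare it with the simpler quantity~$b_j$:
\[
a_j=\frac{2(1+t)z^j}{d_j},\quad d_j=2^{j+2}t+z^{j+2};\qquad\quad b_j=\frac2{e_j},\quad e_j=2^{j+2}s+1.
\]
Since $|q|<\frac12$, the triangle inequality gives $|D_{j+1}|\ge2^{-j-1}$. Hence $|a_j|\le2$ and $|d_j|=2^{j+2}|1-q||D_{j+1}|\ge1$. It follows that $2|d_j|\ge|d_j|+1\ge2^{j+2}|t|$. Using~\eqref{half} for $e_j$, we obtain
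\[
|a_j|,\,|b_j|\le2,\qquad\quad a_j,\ b_j,\ 1/d_j,\ 1/e_j=O(\mu_j).
\]
As $\sum_{j>N}\mu_j=1$, this implies
\begin{equation}\label{prodbound}
\prod_{j=1}^r\bigl(1+\max(|a_j|,|b_j|)\bigr)=O\bigl(3^{\min(r,N)}\bigr)\qquad(0\le r\le\infty).
\end{equation}

\smallskip
\emph{Removing the sum.} We have $t/q=(1-p)/p$ and $P_r-P_{r-1}=a_rP_{r-1}$. Summation by parts in~\eqref{gf} gives
\[
\frac tq\,W=1+\sum_{r\ge1}p^ra_rP_{r-1},\qquad\hbox{whereas}\qquad P_\infty=1+\sum_{r\ge1}a_rP_{r-1}.
\]
Now $|1-p^r|\le r|1-p|\le2r|s|$, and $a_rP_{r-1}=O(3^N2^{-|r-N|})$ by~\eqref{prodbound}. Since $\sum_{r\ge1}r2^{-|r-N|}=O(N)$,
\begin{equation}\label{step1}
\frac tq\,W=P_\infty+O(|s|N3^N).
\end{equation}

\smallskip
\emph{Simplifying the factors.} We have $s(1+t)z^j-t=O(j|s|^2)$ and $1+t-z^2=O(|s|)$. Therefore
\[
a_j-b_j=2\,\frac{2^{j+2}\bigl(s(1+t)z^j-t\bigr)+z^j(1+t-z^2)}{d_je_j}=O\Bigl(|s|\bigl(j2^{-|j-N|}+\mu_j^2\bigr)\Bigr),
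\]
where we used $2^{j-N}\mu_j^2=2^{-|j-N|}$. Thus $\sum_j|a_j-b_j|=O(|s|N)$. Replacing $a_j$ by $b_j$ one factor at a time, and bounding the other factors by~\eqref{prodbound}, we get
\begin{equation}\label{step2}
P_\infty=\prod_{j\ge1}(1+b_j)+O(|s|N3^N).
\end{equation}

\smallskip
The product in~\eqref{step2} is the first product in~\eqref{defF}, and it is $O(3^N)$. The second product in~\eqref{defF} is $1+O(|s|)$, since its $j$th factor is within $2^j|s|$ of~1. So \eqref{step1} and~\eqref{step2} give
\[
\frac tq\,W=sF(s)+O(|s|N3^N),\qquad sF(s)=O(3^N).
\]
Multiplying by $2q/t=1/(e^s-1)=1/s+O(1)$ yields $2W=F(s)+O(N3^N)$. The two rational terms in~\eqref{gf} are $O(1/|s|)=O(2^N)$ and are absorbed in the error.
\end{proof}

\subsection{Partial fractions}\label{pf-sub}
The second product in~\eqref{defF} was negligible above. It is included because it makes the residues of $F$ an exact geometric progression. Put
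\begin{equation}\label{defK}
\Lambda=\prod_{l\ge1}\frac{(1-\frac232^{-l})(1-\frac322^{-l})}{(1-2^{-l})^2},\qquad K=\frac\Lambda{18}.
\end{equation}
The infinite product in Theorem~\ref{thm-main} equals $(1-\frac32)\Lambda=-9K$.

\begin{lemma}\label{lem-pf}
For $\Re s>0$,
\begin{equation}\label{pf}
F(s)=K\sum_{m\in\Z}\frac{(3/2)^m}{s^2(1+2^ms)},
\end{equation}
and the sum of the moduli of the terms is $O(|s|^{-g-1})$, uniformly in this half-plane.
\end{lemma}

\begin{proof}
The bound follows from~\eqref{half} on splitting the sum at $2^m=1/|s|$ into two geometric series. For the identity, let $M\ge3$ and consider the rational function
\[
R_M(s)=\prod_{|j|\le M}\frac{s+3\cdot2^{-j-1}}{s+2^{-j}}=\prod_{|j|\le M}\frac{\frac32+2^js}{1+2^js}.
\]
The product of the factors of $sF(s)$ with $|j|\le M$ is
\[
3^{-M-3}\prod_{|j|\le M}\frac{s+3\cdot2^{-j}}{s+2^{-j}}=3^{-M-3}\,\frac{s+3\cdot2^M}{s+3\cdot2^{-M-1}}\,R_M(s).
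\]
Hence $s^2F(s)=\frac19\lim_{M\to\infty}(2/3)^MR_M(s)$.

The function $R_M$ tends to~1 at infinity and has simple poles at $s=-2^{-m}$ for $|m|\le M$. Evaluating the factors $j=m-l$ and $j=m+l$ at such a pole gives
\[
R_M(s)=1+\frac12\sum_{|m|\le M}\frac{(3/2)^{M+m}\,\lambda_{m,M}}{1+2^ms},\qquad
\lambda_{m,M}=\prod_{l=1}^{M+m}\frac{1-\frac232^{-l}}{1-2^{-l}}\ \prod_{l=1}^{M-m}\frac{1-\frac322^{-l}}{1-2^{-l}}.
\]
The numbers $\lambda_{m,M}$ are uniformly bounded, and $\lambda_{m,M}\to\Lambda$ for each fixed~$m$. Multiply by $\frac19(2/3)^M$ and let $M\to\infty$. Dominated convergence gives~\eqref{pf}.
\end{proof}

\subsection{Extraction of coefficients}\label{coef-sub}

\begin{proof}[Proof (Theorem~\ref{thm-main})]
Cauchy's formula on the circle $|q|=\frac12e^{-1/n}$ reads
\begin{equation}\label{cauchy}
2^{-n}\pa_n=\frac1{2i\pi}\int_{1/n-i\pi}^{1/n+i\pi}\pa(\tfrac12e^{-s})\,e^{ns}\,ds,
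\end{equation}
and $|e^{ns}|=e$ on the path. By Proposition~\ref{prop-approx}, replacing $\pa$ by $F$ changes the integral by
\[
O\left(\log n\int_{-\pi}^\pi(n^{-2}+y^2)^{-g/2}\,dy\right)=O(n^{g-1}\log n),
\]
because $g>1$. By the bound in Lemma~\ref{lem-pf}, we may extend the path to the whole line $\Re s=1/n$ at a cost $O(1)$, and then integrate~\eqref{pf} term by term. For each term we close the path to the left. The residues at $0$ and $-2^{-m}$ give
\[
\frac1{2i\pi}\int_{1/n-i\infty}^{1/n+i\infty}\frac{e^{ns}\,ds}{s^2(1+2^ms)}=n-2^m+2^me^{-n/2^m}=2^m\phi(n2^{-m}),\qquad \phi(x):=e^{-x}-1+x.
\]
We have proved that
\begin{equation}\label{real}
2^{-n}\pa_n=K\sum_{m\in\Z}3^m\phi(n2^{-m})+O(n^{g-1}\log n).
\end{equation}

Since $3=2^g$, the main term is $n^gC(\log_2n)$, where
\[
C(u)=K\sum_{m\in\Z}2^{-g(u-m)}\phi(2^{u-m}).
\]
As $0\le\phi(x)\le\min(x,x^2)$ and $1<g<2$, this series converges locally uniformly. So $C$ is continuous and has period~1. Its $k$th Fourier coefficient is found by joining the integrals of the terms and setting $x=2^{u-m}$:
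\[
\int_0^1C(u)e^{-2ik\pi u}\,du=\frac K{\log2}\int_0^\infty\phi(x)\,x^{-g_k-1}\,dx.
\]
Two integrations by parts, with $\phi''(x)=e^{-x}$, show that the last integral is $\Gamma(2-g_k)/(g_k(g_k-1))=\Gamma(-g_k)$. By the reflection formula, the Fourier coefficient is
\begin{equation}\label{fourier}
\frac{K\,\Gamma(-g_k)}{\log2}=\frac{-K\pi}{\log2\,\sin(\pi g_k)\,\Gamma(1+g_k)}.
\end{equation}
The product in the theorem equals $-9K$, so this is $\kappa_k$ for every~$k$, including $k=0$. By Stirling's formula these coefficients decay exponentially in~$|k|$. Hence $C$ is smooth and equals the sum $\kappa_0+\kappa$ of its Fourier series.
\end{proof}

\begin{rmk*}
No $\kappa_k$ vanishes, since $\Gamma$ has no zeros. Numerically $K\doteq0.032608$, and Stirling's formula gives $|\Gamma(-g_1)|\doteq1.628\cdot10^{-8}$. The harmonics with $|k|\ge2$ contribute less than $10^{-15}$, so the amplitude of $\kappa$ is $2|\kappa_1|\doteq1.53\cdot10^{-9}$. The figure printed in~\cite{BeFlGu11} is $1.54623\cdot10^{-9}$. The function $\kappa$ is exactly the same in both papers, so the small difference concerns only its decimal evaluation.
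\end{rmk*}

\subsection{The complete expansion}\label{full-sub}
Formula~\eqref{gf} also gives the lower-order terms. For these we do leave the disc of convergence, and we quote one classical identity. Write $(a)_\infty=\prod_{j\ge0}(1-aq^j)$ and $(a)_r=(a)_\infty/(aq^r)_\infty$ for $r\in\Z$, and let a list of arguments denote a product. Ramanujan's ${}_1\psi_1$ sum~\cite{AnAs78} states in particular that, for $0<q<1$, $a<0$, $b<0$ and $b/a<x<1$,
\begin{equation}\label{rama}
\sum_{r\in\Z}\frac{(a)_r}{(b)_r}\,x^r=\frac{(q,\ b/a,\ ax,\ q/(ax))_\infty}{(b,\ q/a,\ x,\ b/(ax))_\infty}.
\end{equation}

\begin{theorem}[Beaton, Flajolet and Guttmann]\label{thm-full}
There are absolutely convergent Fourier series $\Xi_{j,\ell}$ of period~$1$ such that, for every $J\ge1$,
\[
2^{-n}\pa_n=1+\sum_{0\le\ell\le j<J}\Xi_{j,\ell}(\log_2n)\,n^{g-j}\log^\ell n+O\left(n^{g-J}\log^Jn\right).
\]
\end{theorem}

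\begin{proof}
\emph{An exact decomposition.} Let $s>0$ be small, and put $v=\sigma/(1-q)$, with $\sigma$ as in~\eqref{ratio}. By~\eqref{ratio}, $P_r=(-q\sigma/t)_r/(-q^3/t)_r$. This extends $P_r$ to negative indices, with
\[
P_{-r}=\prod_{j=0}^{r-1}\frac{tq^j+q^2}{tq^j+\sigma}.
\]
For complex $q$ near $\frac12$, all these factors are close to $\frac13$ and $p$ is close to~1. So $\sum_{r<0}p^{r+1}P_r$ is analytic at $s=0$.

Apply~\eqref{rama} with $(a,b,x)=(-q\sigma/t,-q^3/t,p)$, and again with $(a,b,x)=(-q/t,-q^2/t,qv)$. The left-hand sides are
\[
\sum_{r\in\Z}p^rP_r\qquad\hbox{and}\qquad\frac{1-q}{qv}\,T,\quad\hbox{where}\quad T=\sum_{m\in\Z}\frac{v^m}{1+tq^{-m}}.
\]
In both cases $ax=-q^2v/t$, so the factors $(ax,q/(ax))_\infty$ cancel when one identity is divided by the other. Using $(1+q^2/t)/(1-p)=(1-q)^3/t^2$ and~\eqref{gf}, we find
\begin{equation}\label{exact}
\pa(q)=\frac1s+V+\frac{U\,T}{t^2},\qquad
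U=\frac{2(1-q)^3}v\,\frac{(q^2/\sigma,\ -t,\ qv,\ 1/v)_\infty}{(q,\ -t/\sigma,\ pq,\ q/v)_\infty},
\end{equation}
where $U$ and $V$ are analytic at $s=0$.

\smallskip
\emph{Expansion at $s=0$.} Put $L=\log(1/q)$ and $\gamma_k=(\log v+2ik\pi)/L$, so that $0<\gamma_0<1$. For fixed~$q$, the function $w^{\gamma_0}\sum_mv^m/(1+wq^{-m})$ has period $L$ in $\log w$. We compute its Fourier coefficients as we did those of~$C$, using $\int_0^\infty w^{\gamma-1}(1+w)^{-1}dw=\pi/\sin\pi\gamma$. At $w=t$ this gives
\[
T=\sum_{k\in\Z}\frac{\pi\,t^{-\gamma_k}}{L\sin\pi\gamma_k}.
\]
Write $\gamma_k=g_k-1+s\delta_k(s)$. In a fixed disc about $s=0$, each $\delta_k$ is analytic and $O(1+|k|)$. Then
\begin{equation}\label{Gk}
\frac{U\,T}{t^2}=\sum_{k\in\Z}s^{-1-g_k}\,G_k(s,s\log s),\qquad
G_k(s,y)=\frac{\pi U}{L\sin\pi\gamma_k}\left(\frac ts\right)^{-2-\gamma_k}e^{-y\delta_k(s)}.
\end{equation}
On a sufficiently small bidisc about $(0,0)$, independent of~$k$, the functions $G_k$ are analytic and $O(e^{-0.9\pi\chi|k|})$, thanks to the sine. On the other hand, $|s^{-g_k}|\le|s|^{-g}e^{0.8\pi\chi|k|}$ for $|\arg s|<0.8\pi$. So \eqref{exact} and~\eqref{Gk} continue $\pa$ analytically to all small $s\ne0$ in this sector. Taylor's formula for $G_k$, with Cauchy's inequalities, gives there
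\begin{equation}\label{local}
\pa(q)=\frac1s+V+\sum_{0\le\ell\le j<J}\ \sum_{k\in\Z}c_{j,\ell,k}\,s^{j-1-g_k}\log^\ell s+O\left(|s|^{J-1-g}|\log s|^J\right),
\end{equation}
with $c_{j,\ell,k}=O(e^{-0.9\pi\chi|k|})$ for fixed~$j$.

\smallskip
\emph{Transfer to coefficients.} At a point $q\ne\frac12$ of the circle $|q|=\frac12$ we have $|p|<1$ and $D_j\ne0$ for all~$j$, while $D_j\to t/(1-q)\ne0$ uniformly nearby. So~\eqref{gf} is analytic at such a point. For some small $\eta>0$, we can therefore move the path in~\eqref{cauchy} to a contour of the kind used in~\cite{FlOd90}. It consists of the arc $|s|=1/n$, $|\arg s|\le\frac34\pi$, the rays $\arg s=\pm\frac34\pi$ as far as $\Re s=-\eta$, and two vertical segments from there to $\Im s=\pm\pi$. The horizontal connections cancel by periodicity.

The vertical segments and the term $V$ contribute $O(e^{-\eta n})$. The term $1/s$ contributes $1+O(e^{-\eta n})$, and the remainder in~\eqref{local} contributes $O(n^{g-J}\log^Jn)$. In the other terms, extend the rays to infinity, at an exponentially small total cost, and set $s=w/n$. The contour no longer depends on~$n$, and the term of index $(j,\ell,k)$ gives
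\[
c_{j,\ell,k}\;n^{g-j}e^{2ik\pi\log_2n}\cdot\frac1{2i\pi}\int w^{j-1-g_k}(\log w-\log n)^\ell e^w\,dw.
\]
The integral is a polynomial in $\log n$ of degree at most~$\ell$, with coefficients $O(e^{0.75\pi\chi|k|})$. The sums over $k$ thus converge absolutely, and collecting powers of $\log n$ gives the series $\Xi_{j,\ell}$.
\end{proof}

\section{\bf Conclusions}\label{conclu-sec}

\emph{Origin of the exponent.}
Both integers in $g=\log_23$ are visible in~\eqref{gf}. The number~3 is the value of each factor $1+a_j$ at the singularity, and the number~2 is the ratio between the scales $|s|\approx2^{-j}$ at which successive factors fall from 3 to~1. The oscillations arise because these scales form a discrete set. Formula~\eqref{real} exhibits the leading term directly as a sum of positive contributions, one for each scale.

\smallskip
\emph{Methodology.}
The simplification comes from counting by width. Positivity then gives the bound $|D_j|\ge2^{-j}$ on the whole disc, so no complex zeros have to be located. Since the error exponent $g$ exceeds~1, a crude estimate of Cauchy's integral inside the disc already gives the error term of Theorem~\ref{thm-main}.

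The individual devices are classical. The denominators $D_j$ are those of the longest-run problem~\cite{Knuth78}, a connection pointed out in~\cite{BeFlGu11}. Replacing $a_j$ by $b_j$ is akin to the decoupling of $q$ from $1-2q$ in that paper. Lemma~\ref{lem-pf} is an instance of Kronecker's identity, the case $b=aq$ of~\eqref{rama}, and partial fractions are a known way to prove such identities~\cite{Chan05}. The fact that large singular bounds transfer to coefficients without analytic continuation is standard in singularity analysis~\cite{FlOd90}, and our computation of Fourier coefficients is the one behind Poisson summation. Finally, \eqref{exact} is a form of the splitting into regular and singular parts that~\cite{BeFlGu11} obtains by Mellin transforms.

\end{document}
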